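\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Remark}

\newcommand{\VM}[1]{\textsc{Var-Memb}$(#1)$}
\newcommand{\AC}{A{\kern-1pt}C_2}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}
\title{Varieties of central completely 0-simple semigroups:\\
recognition is either quadratic or \textsf{NP}-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We recognize the variety of the 6-element nonfinitely based semigroup $\AC$ in quadratic time, which is optimal. More generally, for every finite central completely 0-simple semigroup, membership in its variety is either decidable in quadratic time or \textsf{NP}-complete, and the sandwich matrix tells which case occurs.
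\end{abstract}

\section{Motivation and overview}

A finite algebra determines its variety completely, yet recognizing the finite members of that variety may be very expensive. For a fixed finite algebra $B$, let \VM{B} be the problem of deciding whether a finite algebra, given by its tables, lies in the variety $\var B$ generated by $B$. Kozik~\cite{Kozik} proved that this problem can be \textsf{2-EXPTIME}-complete. Among semigroups, the first \textsf{NP}-hard instance was found by Jackson and McKenzie~\cite{JM}. Later Jackson established \textsf{NP}-hardness for the 6-element Brandt monoid~\cite{J1} and gave a \textsf{DP}-hard example~\cite{J2}.

A finite identity basis for $B$ yields a polynomial algorithm. Volkov, Goldberg and Kublanovsky~\cite{VGK} showed that such an algorithm may exist even for a nonfinitely based semigroup of the least possible order. Their 6-element semigroup $\AC$ generates the same variety as $A_2\times C_2$, where $C_2$ is the group of order~2 and $A_2$ is the Rees matrix semigroup over the trivial group with sandwich matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The main theorem of~\cite{VGK} decides whether $S\in\var\AC$ in time $O(|S|^3)$. The algorithm checks three identities and then checks that the idempotents of $S$ generate a subsemigroup with trivial subgroups. Fleischer~\cite{Fl} proved that the latter property is complete for the class \textsf{L} of problems solvable in logarithmic space, which puts \VM{\AC} in \textsf{L}. We know of no improvement of the cubic time bound.

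Two questions arise: what is the true time complexity of \VM{\AC}, and how far does its tractability extend? We show that the answer to the first is $\Theta(|S|^2)$. The same bound holds for $A_2\times G$ with an arbitrary finite group $G$; these semigroups are nonfinitely based whenever $G$ is nontrivial~\cite{Vo}. We answer the second question for all \emph{central} completely 0-simple semigroups, a class that includes every completely 0-simple semigroup with abelian subgroups.

To state the answer, write a finite completely 0-simple semigroup as $B=M^0(G;I,\Lambda;P)$. Thus $P=(p_{\lambda,i})$ is a matrix over $G\cup\{0\}$ without zero rows or columns, and $(i,g,\lambda)(j,h,\mu)$ equals $(i,gp_{\lambda,j}h,\mu)$ if $p_{\lambda,j}\ne0$ and equals 0 otherwise. Following Graham~\cite{Gr} and Houghton~\cite{Ho}, consider the bipartite graph $\Gamma(B)$ with parts $I$ and $\Lambda$ that has an edge $\varepsilon=\{\lambda,i\}$ whenever $P(\varepsilon):=p_{\lambda,i}\ne0$. The \emph{gain} of a walk is the product of $p_{\lambda,i}$ for its steps $\lambda\to i$ and $p_{\lambda,i}^{-1}$ for its steps $i\to\lambda$, taken in order. We call $B$ \emph{central} if the gains of all closed walks lie in the centre $Z(G)$; for completely simple semigroups this is the notion studied by Petrich and Reilly~\cite{PR}. Put
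\begin{align*}
m(B)&=\text{the l.c.m.\ of the orders of the gains of all closed walks},\\
d(B)&=\text{the l.c.m.\ of the orders of the gains of closed walks of length }4.
\end{align*}
Our main result, Theorem~\ref{main}, says that \emph{for central $B$, the problem \VM{B} is solvable in quadratic time if $d(B)=m(B)$ and is \textsf{NP}-complete otherwise}.

For instance, consider the matrices
\[
P_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
P_2=\begin{pmatrix}1&1&0\\0&1&1\\g&0&1\end{pmatrix}.
\]
The semigroup defined by $P_1$ over any group $G$ is central with $d=m=1$. It contains $A_2$ and $G$ and is a homomorphic image of $A_2\times G$, so it generates $\var(A_2\times G)$. The matrix $P_2$ over $C_2=\{1,g\}$ gives $d=1$ and $m=2$, and hence a 19-element semigroup with \textsf{NP}-complete variety membership. We do not classify non-central semigroups, although Proposition~\ref{reduction} applies to them as well.

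Section~2 describes the finite members of $\var B$. Section~3 contains the quadratic algorithm and the matching lower bound, and Section~4 treats the \textsf{NP}-complete case. We use Green's relations and the Rees theorem as presented in~\cite{CP}, and basic facts on group varieties from~\cite{Ne}. As in~\cite{VGK}, the input is known to be a semigroup and looking up a product costs one step. Time bounds refer to a random access machine with words of logarithmic length.

\section{The finite members of $\var B$}

Fix $B=M^0(G;I,\Lambda;P)$, let $q$ be the exponent of $G$, and abbreviate $x^{2q}$ to $x^\omega$. Replacing each $p_{\lambda,i}$ by $a_\lambda^{-1}p_{\lambda,i}a_i$, where $a_\lambda,a_i\in G$, gives an isomorphic semigroup and conjugates the gains of closed walks. In this way we can \emph{normalize} $P$ so that its entries along a chosen spanning forest of $\Gamma(B)$ equal~1. Each nonzero entry is then the gain of a closed walk. Accordingly, the sandwich matrix of a central semigroup will always have central nonzero entries.

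The following identities are well known, and easily checked, to hold in $B$:
\begin{gather}
x^2=x^{q+2},\label{i1}\\
xyx=(xy)^{q+1}x,\label{i2}\\
xyx(zx)^q=x(zx)^qyx.\label{i3}
\end{gather}
We shall also need five identities that may or may not hold:
\begin{gather}
x=x^{q+1},\label{i4}\\
x^\omega y^\omega=(x^\omega y^\omega)^{q+1},\label{i5}\\
(x^\omega y^\omega)^\omega=(x^\omega y^\omega x^\omega)^\omega,\label{i6}\\
(y^\omega x^\omega)^\omega=(x^\omega y^\omega x^\omega)^\omega,\label{i7}\\
zx^\omega y^\omega t=zy^\omega x^\omega t.\label{i8}
\end{gather}
For a completely 0-simple semigroup over a group of exponent dividing $q$, the identity \eqref{i4} means that its graph is complete bipartite, and \eqref{i5} means that each component is complete bipartite. If \eqref{i5} fails, the graph has an induced path with three edges, and so the semigroup contains $A_2$. The identities \eqref{i6} and \eqref{i7} mean that no two distinct idempotents are $\mathcal R$-related and $\mathcal L$-related, respectively.

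Recall Trahtman's criterion, quoted in~\cite[Section~2]{VGK}: $A_2$ satisfies $u=v$ exactly when $u$ and $v$ have the same first letter, the same last letter and the same set of factors of length~2. Hence $A_2$ satisfies none of \eqref{i4}--\eqref{i8}, and $\var A_2$ contains every Rees matrix semigroup over the trivial group.

Checking \eqref{i3} by substitution takes cubic time, so we replace it by another condition. An element $y$ is a \emph{weak inverse} of $s$ if $ysy=y$. The condition is
\begin{equation}
sys=szs\quad\text{whenever $y$ and $z$ are $\mathcal J$-related weak inverses of $s$.}\tag{R}\label{R}
\end{equation}
Call a finite semigroup \emph{admissible} if it satisfies \eqref{i1}, \eqref{i2}, \eqref{R}, and those of \eqref{i4}--\eqref{i8} that hold in $B$. For a regular $\mathcal J$-class $J$, the \emph{principal factor} $J^0$ is the completely 0-simple semigroup on $J\cup\{0\}$ in which products leaving $J$ are set to~0.

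\begin{thm}\label{structure}
Let $B$ be central with $d(B)=m(B)$. A finite semigroup $S$ lies in $\var B$ if and only if $S$ is admissible, its maximal subgroups lie in $\var G$, and each of its regular principal factors $K$ is central with $m(K)$ dividing $m(B)$.
\end{thm}

We first reduce the problem to principal factors, along the lines of~\cite{LV,VGK}. The next two lemmas give an explicit form, for finite semigroups, of the separation result of Hall et al.~\cite[Lemma~3.2]{Ha}.

\begin{lemma}\label{necessary}
A finite semigroup satisfying \eqref{i2} and \eqref{i3} satisfies \eqref{R}.
\end{lemma}

\begin{proof}
Let $y,z$ be weak inverses of $s$ in a $\mathcal J$-class $J$. Then $e=ys$ and $f=zs$ are idempotents of $J$. Write $e=afb$ with $a=ea$. By \eqref{i2},
\[
e=y\cdot s(az)s\cdot b=y(saz)^{q+1}sb.
\]
The last product has the factor $zsa=fea$, so $fe\in J$. Symmetrically $ef\in J$, and by finiteness $e=eft$ for some $t$.

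The identity \eqref{i3} gives $sef=sfe$. Multiplying by $y$ on the left, we get $ef=efe$, so $ef$ is idempotent. Hence $ef=efe=ef\cdot eft=e$, and symmetrically $fe=f$. Thus $sys=se=sef=sfe=sf=szs$.
\end{proof}

\begin{lemma}\label{retract}
Let a finite semigroup $S$ satisfy \eqref{R}. For every regular $\mathcal J$-class $J$ there is a homomorphism $\varphi_J\colon S\to J^0$ fixing $J$ pointwise. These homomorphisms separate the regular elements of $S$.
\end{lemma}

\begin{proof}
Put $\varphi_J(s)=sys\in J$ if $s$ has a weak inverse $y\in J$, and $\varphi_J(s)=0$ otherwise. The map is well defined by \eqref{R} and fixes $J$. If $asb=e$ is an idempotent of $J$, then $bea$ is a weak inverse of $s$ in $J$. So $\varphi_J(s)\ne0$ if and only if $J\subseteq S^1sS^1$. In particular, $\varphi_J(s)\varphi_J(t)\ne0$ implies $\varphi_J(st)\ne0$. Conversely, if $w\in J$ is a weak inverse of $st$, then $tw,ws\in J$ are weak inverses of $s$ and $t$, respectively, and
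\[
\varphi_J(s)\varphi_J(t)=s(tw)s\cdot t(ws)t=st\,w\,st=\varphi_J(st).
\]
Thus $\varphi_J$ is a homomorphism. It separates any two elements of $J$. If regular elements $a,b$ are not $\mathcal J$-related, say $a\notin S^1bS^1$, then the homomorphism for the class of $a$ fixes $a$ and sends $b$ to~0.
\end{proof}

Let $\alf(w)$ be the set of letters of a word $w$. A word of length at least~2 is \emph{connected} if it is not a product of two nonempty words with no common letter.

\begin{lemma}\label{connected}
In a semigroup $S$ satisfying \eqref{i1} and \eqref{i2}, all values of connected words are regular.
\end{lemma}

\begin{proof}
For $x\in S$ and $y\in S^1$, the element $xyx=(xy)^{3q+1}x$ is regular. Next, let $b\in S$ and $a,c\in S^1$, and suppose that $ab=ab\,u\,ab$ and $bc=bc\,v\,bc$. For $k=buabcv$ we have $ak=abcv$ and $kbc=buabc$, and $kb=k^{q+1}b$ by \eqref{i2}. Therefore
\[
abc=akbc=ak^{q+1}bc=abc\cdot vk^{q-1}bu\cdot abc.
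\]
So regularity of $ab$ and $bc$ implies that of $abc$.

Now fix a substitution for a connected word $w$. Its first letter occurs twice, so some prefix has a regular value. Take the longest such prefix $w'$. If $w'\ne w$, some letter $x$ occurs both in $w'$ and after it: $w'=w_1xw_2$, and $w'w_3x$ is a prefix of $w$. The values of $w_1(xw_2)$ and $(xw_2)w_3x$ are regular. Then so is the value of $w'w_3x$, a contradiction.
\end{proof}

\begin{note}
Statements of this kind go back to Mashevitzky; their history is told in~\cite[Remark~2]{VGK}. That remark also announces, as a result of Kublanovsky, that two identities suffice.
\end{note}

\begin{prop}\label{reduction}
A finite semigroup $S$ lies in $\var B$ if and only if it is admissible and all its regular principal factors lie in $\var B$.
\end{prop}

\begin{proof}
As $B$ contains a 2-element semilattice, $\var B$ is closed under adjoining a zero, and the two sides of each identity of $B$ have the same letters. Necessity now follows from Lemmas~\ref{necessary} and~\ref{retract}. For sufficiency, Lemma~\ref{retract} gives:
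\begin{quote}
$(*)$ if both sides of an identity of $B$ take regular values under a substitution in $S$, then these values are equal.
\end{quote}
Let $u=v$ hold in $B$. If $B$ satisfies \eqref{i4}, then $S$ is regular and $(*)$ finishes the proof. Two cases remain.

\smallskip\noindent\textbf{\emph{Case 1.}} \emph{The identity \eqref{i5} fails in $B$.}

Then $A_2$ satisfies $u=v$. Suppose that $u=u_1u_2$, where $u_1,u_2$ are nonempty with no common letter. By Trahtman's criterion $v=v_1v_2$, where $v_k$ has the same letters, first letter and last letter as $u_k$. Sending all letters of $u_2$ to an idempotent right identity for the value of the last letter of $u_1$, we see that $B$ satisfies $u_1=v_1$. Dually it satisfies $u_2=v_2$. By induction and symmetry, we may therefore assume that $u$ and $v$ are the same letter or are both connected. Then Lemma~\ref{connected} and $(*)$ apply.

\smallskip\noindent\textbf{\emph{Case 2.}} \emph{The identity \eqref{i5} holds in $B$, but \eqref{i4} fails.}

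The regular elements of $S$ form a subsemigroup. Indeed, if $a=aa'a$ and $b=bb'b$, then $ab$ is $\mathcal J$-related to $(a'a)(bb')$, which is regular by \eqref{i5}.

Call a letter $t$ a \emph{bridge} of $u$ if $u=u'tu''$ with $\alf(u')$, $\{t\}$, $\alf(u'')$ pairwise disjoint; here $u',u''$ may be empty. Choose nonzero idempotents $e,f\in B$ from different components of $\Gamma(B)$ and a nonzero $a\in eBf$. Substituting $e$, $a$, $f$ for the letters of $u'$, $t$, $u''$, respectively, shows that $v=v'tv''$ with $\alf(v')=\alf(u')$ and $\alf(v'')=\alf(u'')$. Displaying all bridges, we thus have
\[
u=u_0t_1u_1\cdots t_ku_k,\qquad v=v_0t_1v_1\cdots t_kv_k,\qquad \alf(u_j)=\alf(v_j).
\]
Each nonempty $u_j$ or $v_j$ is a product of connected words, so its values in $S$ are regular. Let $t_0,t_{k+1}$ be empty. Sending the letters before $t_j$ to an idempotent left identity for the value of $t_j$, and dually for $t_{j+1}$, we find that $B$ satisfies
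\begin{equation}\label{piece}
t_ju_jt_{j+1}=t_jv_jt_{j+1}
\end{equation}
whenever $u_j$ is nonempty. It suffices to verify these identities in $S$.

Suppose first that some closed walk of length~4 has nontrivial gain. We may assume that $p_{\lambda,i}=g\ne1$ and $p_{\lambda,i'}=p_{\mu,i}=p_{\mu,i'}=1$. Send a bridge $t$ to $(i',1,\lambda)$, another letter $x$ to $(i,1,\mu)$, and all other letters to $(i',1,\mu)$. The middle coordinate of the value of $u$ is $g$ if $tx$ is a factor of $u$ and is 1 otherwise; the same goes for $v$. So each bridge has the same successor in $u$ and $v$, and dually the same predecessor. Substituting suitable one-sided identities for the bridges in \eqref{piece}, we obtain $u_j=v_j$ in $B$, and then in $S$ by $(*)$.

Otherwise all nonzero entries of $P$ normalize to~1. Then $B$, and hence $S$, satisfies \eqref{i8}. Let $a,s,s',b\in S^1$ be the values of $t_j,u_j,v_j,t_{j+1}$ under a substitution. Choose idempotents with $e\mathrel{\mathcal R}s\mathrel{\mathcal L}f$ and $e'\mathrel{\mathcal R}s'\mathrel{\mathcal L}f'$, but take $e=e'=1$ if $t_j$ is empty and $f=f'=1$ if $t_{j+1}$ is empty. Applying $(*)$ to \eqref{piece} with these idempotents in place of the bridges gives $s=es'f$ and $s'=e'sf'$. By \eqref{i8},
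\[
asb=aee's'f'fb=ae'es'ff'b=ae'sf'b=as'b.\qedhere
\]
\end{proof}

From now on $B$ is central, and we write $Y=\Gamma(B)$, $d=d(B)$, $m=m(B)$. Homomorphisms of bipartite graphs are required to preserve each of the two parts. Let $K=M^0(H;I',\Lambda';Q)$ be finite and let $X=\Gamma(K)$. Orient the edges of $X$ from $\Lambda'$ to $I'$. Denote by $\Cyc(X)$ the group of \emph{circulations}, that is, integer functions on the edges whose sum at each vertex is zero. Every closed walk defines a circulation, and on a connected graph every circulation arises in this way. For a homomorphism $f\colon X\to Y$ and $z\in\Cyc(X)$ put
\[
\gamma_f(z)=\prod_\varepsilon P(f(\varepsilon))^{z(\varepsilon)},\qquad
N(X)=\bigcap_{f\colon X\to Y}\ker\gamma_f.
\]
If $K$ is central, put also $\gamma_K(z)=\prod_\varepsilon Q(\varepsilon)^{z(\varepsilon)}$.

\begin{prop}\label{criterion}
The semigroup $K$ lies in $\var B$ if and only if
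\begin{enumerate}
\item[\textup{(i)}] $K$ satisfies those of \eqref{i4}--\eqref{i7} that hold in $B$;
\item[\textup{(ii)}] $H\in\var G$;
\item[\textup{(iii)}] $K$ is central and $N(X)\subseteq\ker\gamma_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K\in\var B$. Then (i) is clear, and the exponent of $H$ divides $q$. If a positive word $u$ is a law of $G$, then $B$ satisfies $w=w^2$ for $w=u(y^\omega x_1y^\omega,y^\omega x_2y^\omega,\dots)$. This gives (ii).

For (iii), take a closed walk $W=i_1,\lambda_1,\dots,i_r,\lambda_r,i_1$ that uses every edge of a component $X_0$ of $X$. Any closed walk in $X_0$ can be brought to this form by shifting its origin and inserting detours that are immediately retraced. Doing so preserves its circulation and the conjugacy class of its gain. Introduce letters $x_i,y_\lambda$ for the vertices of $X_0$ and put
\[
e_k=(x_{i_k}y_{\lambda_k})^\omega,\qquad w=e_1e_2\cdots e_re_1.
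\]
Suppose that a substitution in $B$ makes $w$ nonzero. Let $f(i)$ be the first coordinate of the value of $x_i$, and $f(\lambda)$ the last coordinate of the value of $y_\lambda$. Then $f$ is a homomorphism $X_0\to Y$; extend it to $X$ by collapsing the other components onto an edge. The value of $e_k$ is $(f(i_k),p_{f(\lambda_k),f(i_k)}^{-1},f(\lambda_k))$. Identify the maximal subgroup containing the value of $e_1$ with $G$ via $(i,g,\lambda)\mapsto gp_{\lambda,i}$. The value of $w$ is then the gain of $f(W)$. In the same way, the substitution $x_i\mapsto(i,1,\lambda_1)$, $y_\lambda\mapsto(i_1,1,\lambda)$ in $K$ evaluates $w$ to the gain of $W$.

Since $B$ is central, it satisfies $w\cdot e_1te_1=e_1te_1\cdot w$. Hence the gain of $W$ is central in $H$, and $K$ is central. Now let $z\in N(X)$ and let $W$ represent the restriction of $z$ to $X_0$. For every $f$ as above, the gain of $f(W)$ is $\gamma_f(z)=1$. So $B$ satisfies $w=w^2$, and the gain of $W$ is~1. Multiplying over the components, we get $\gamma_K(z)=1$.

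Conversely, assume (i)--(iii). Let $\overline K$ be the Rees matrix semigroup over the trivial group with graph $X$. We claim that $\overline K\in\var B$. This is clear if $B$ contains $A_2$. Otherwise \eqref{i5} holds in $B$ and $K$. Let $D$ be the Brandt semigroup over the trivial group indexed by the components of $X$, and let $[v]$ denote the component of a vertex $v$. Regard $I'$ and $\Lambda'$ as a left zero and a right zero semigroup. The triples $(([i],[\lambda]),i,\lambda)$, together with all triples starting with 0, form a subsemigroup of $D\times I'\times\Lambda'$ with Rees quotient $\overline K$. The factor $I'$ may be omitted unless $K$ has distinct $\mathcal L$-related idempotents. In that case $B$ has them too by (i), so $I'\in\var B$. The factor $\Lambda'$ is treated dually. If $X$ is connected, $D$ is a semilattice. If not, $Y$ is disconnected by (i), so $B$ contains the 5-element Brandt semigroup, a direct power of which has $D$ as a divisor. The claim follows.

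Let $F$ be the set of all homomorphisms $X\to Y$. Let $K^*$ be the Rees matrix semigroup over $Z(G)^F$ with graph $X$ and entries $Q^*(\varepsilon)=(P(f(\varepsilon)))_{f\in F}$. The tuples
\[
\bigl((i,1,\lambda),\ (f(i),g_f,f(\lambda))_{f\in F}\bigr),\qquad g_f\in Z(G),
\]
together with all tuples starting with 0, form a subsemigroup of $\overline K\times B^F$ with Rees quotient $K^*$. Hence $K^*\in\var B$. Let $A$ be the image of $\gamma_{K^*}$. As $\ker\gamma_{K^*}=N(X)$, there is a homomorphism $\theta\colon A\to Z(H)$ with $\theta\circ\gamma_{K^*}=\gamma_K$. Normalize $Q^*$ and $Q$ along the same forest. Then $Q^*(\varepsilon)\in A$ and $\theta(Q^*(\varepsilon))=Q(\varepsilon)$ for all edges $\varepsilon$. The rule $(h,(i,a,\lambda))\mapsto(i,h\theta(a),\lambda)$, $(h,0)\mapsto0$ maps $H\times M^0(A;I',\Lambda';Q^*)$ homomorphically onto $K$. Thus $K\in\var B$.
\end{proof}

\begin{lemma}\label{squeeze}
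We have $m\Cyc(X)\subseteq N(X)\subseteq d\Cyc(X)$.
\end{lemma}

\begin{proof}
Each $\gamma_f(z)$ is a product of gains of closed walks in $Y$, which gives the first inclusion. For the second, take an edge $\varepsilon=\{\lambda,i\}$ of $X$ and a closed walk $\lambda_1,i_1,\lambda_2,i_2,\lambda_1$ in $Y$ with gain $g$. Let $f$ send $\lambda,i$ to $\lambda_1,i_1$ and every other vertex to $\lambda_2$ or $i_2$, according to its part. Then $\gamma_f(z)=g^{z(\varepsilon)}$. So for $z\in N(X)$, every $z(\varepsilon)$ is divisible by the order of every such $g$, and hence by $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{squeeze}, $N(X)=m\Cyc(X)$, so the inclusion in (iii) says that $m(K)$ divides $m$. By Lemma~\ref{retract}, the regular principal factors of an admissible semigroup satisfy (i). Now combine Propositions~\ref{reduction} and~\ref{criterion}.
\end{proof}

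\section{A quadratic algorithm for \VM{B}}

We start with the subgroups. If $G$ is abelian, as it is for $\AC$, then testing $H\in\var G$ amounts to checking $xy=yx$ and $x^q=1$. For general $G$, the Oates--Powell theorem~\cite{OP} gives a polynomial algorithm whose degree depends on $G$. To remove this dependence, we make algorithmic use of ideas from the proof of that theorem, see~\cite{KN} and~\cite[Chapter~5]{Ne}. The first of them is Powell's commutator argument.

\begin{lemma}\label{powell}
Let a group $H$ equal $LM_1\cdots M_t$, where $L$ is a subgroup and the $M_i$ are normal subgroups. If the left-normed commutator $[M_{\pi(1)},\dots,M_{\pi(t)}]$ is trivial for each permutation $\pi$, then $H$ lies in the variety generated by the subgroups $H_i=L\prod_{j\ne i}M_j$.
\end{lemma}

\begin{proof}
Take a common law $w$ of the $H_i$ and arguments for it in $H$. Write each argument as $la_1\cdots a_t$ with $l\in L$, $a_i\in M_i$. Treating all these factors as free generators turns $w$ into a word $w_0$. Let $\delta_i$ erase the generators that stand for elements of $M_i$, and put $w_i=w_{i-1}\delta_i(w_{i-1})^{-1}$. Since $w$ is a law of each $H_i$, all the $w_i$ have the same value in $H$. Also $\delta_i(w_t)=1$ for all $i$. By Higman's lemma~\cite[Chapter~3]{Ne}, such a word is a product of commutators, each involving generators of all $t$ kinds. By the three subgroups lemma, its value lies in the product of the subgroups $[M_{\pi(1)},\dots,M_{\pi(t)}]$, which is trivial.
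\end{proof}

\begin{prop}\label{groups}
For a fixed finite group $G$, one can decide whether a group $H$ of order $n$ lies in $\var G$ in time $O(n^2)$.
\end{prop}

\begin{proof}
The variety $\var G$ is locally finite. In its finite members, chief factors have order at most $|G|$ and nilpotent subgroups have class at most some constant $c\ge1$; see~\cite[Chapter~5]{Ne}. Choose $b$ with $2^b>|G|!$ and put $t=cb+2$.

We give an $O(n^2)$ procedure that, for every sufficiently large $H\in\var G$, finds subgroups as in Lemma~\ref{powell} with all $|H:H_i|\ge2^t$. This suffices. On an arbitrary large input we run the procedure for its allotted time, verify its output by brute force in time $O(n^2)$, and reject if anything fails. Otherwise we test the $H_i$ recursively, looking up groups of bounded order in a finite list. The running time obeys $T(n)\le tT(n/2^t)+O(n^2)$, whence $T(n)=O(n^2)$.

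So let $H\in\var G$. We maintain a normal subgroup $\Phi$ contained in the Frattini subgroup of $H$, and a decomposition $\overline H=H/\Phi=L\ltimes A$ in which $A$ is a direct product of abelian minimal normal subgroups of $\overline H$. Initially $\Phi=A=1$. Suppose that $L$ contains an abelian minimal normal subgroup $N$ of $\overline H$. As $A$ centralizes $N$, it is minimal normal in $L$ too. If $N$ has a complement $L'$ in $L$, replace $L,A$ by $L',A\times N$. If not, $N$ lies in the Frattini subgroup of $L$ and, being normal in $\overline H$, in that of $\overline H$; then factor $N$ out. Each round at least halves $|L|$, so after at most $\log_2n$ rounds no such $N$ remains.

Let $E$ be the direct product of the nonabelian minimal normal subgroups of $\overline H$. The centralizer of $AE$ in $L$ is normal in $\overline H$ and contains no minimal normal subgroup, so it is trivial. Hence $|\overline H|\le|A|\cdot|AE|!$. If $A$ and $E$ both have fewer than $t^2$ factors, then $|\overline H|$ is bounded. Then $H$ has a bounded number of generators, and so bounded order. For large $H$ we are thus in one of two cases.

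\smallskip\noindent\textbf{\emph{Case 1.}} \emph{$A$ has at least $t^2$ factors.}

Distribute them into $t$ products of at least $t$ factors each, and take the preimages in $H$ of these products and of $L$. The indices are as required. The preimage of $A$ is normal and is abelian modulo $\Phi$, so it is nilpotent by the Frattini argument. Its class is less than $t$, and the commutators vanish.

\smallskip\noindent\textbf{\emph{Case 2.}} \emph{$E$ has at least $t^2$ factors.}

Distribute them in the same way into $\overline M_1,\dots,\overline M_t$. Choose a nontrivial Sylow subgroup in each factor, and redefine $L$ as the intersection of the normalizers of the chosen subgroups. By the Frattini argument $\overline H=LE$. Moreover, $L\cap E$ is a product of proper subgroups of the factors. So the preimages of $L,\overline M_1,\dots,\overline M_t$ give the required indices.

The commutator of any two distinct $M_i$ lies in $\Phi$, which has class at most $c$. It therefore suffices to show that $W=[V,\overline M_{i_1},\dots,\overline M_{i_b}]$ is trivial for each lower central factor $V$ of $\Phi$ and any distinct $i_1,\dots,i_b$. Here $V$ is an $\overline H$-module. The groups $\overline M_i$ are perfect and commute pairwise, so their augmentation ideals are idempotent and commute. Hence $[W,\overline M_{i_k}]=W$ for all $k$. If $W$ were nontrivial, a simple quotient module of $W$ would be a chief factor of $H$ on which each $\overline M_{i_k}$ acts nontrivially. As $E$ is a direct product of nonabelian simple groups, it would induce at least $2^b>|G|!$ automorphisms of this factor, which is impossible.

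\smallskip
It remains to estimate the time. Store subgroups as lists with at most $\log_2n$ generators, and quotients as labellings of cosets. Minimal normal subgroups are found by computing the normal closure of each element, stopping once it exceeds $|G|$ elements. To find a complement of $N$ in $L=\langle l_1,\dots,l_r\rangle$, we seek $a_1,\dots,a_r\in N$ such that the $l_ia_i$ satisfy the relations given by the fundamental cycles of the Cayley graph of $L/N$. This is a system of $O(n\log n)$ linear equations in $O(\log n)$ unknowns over a prime field of bounded size. Its coefficients are computed by a pass along a spanning tree. So each round takes time $n(\log n)^{O(1)}$. So does the computation of $L$ in Case~2, where we test each element against $O(\log n)$ subgroups of bounded order.
\end{proof}

Now let $d=m$ and $|S|=n$. We check the conditions of Theorem~\ref{structure}. The relations $\mathcal R$, $\mathcal L$, $\mathcal J$ are given by the strong components of the digraphs with arcs $s\to st$, with arcs $s\to ts$, and with both kinds of arcs. They are thus found in time $O(n^2)$. The identities \eqref{i1}, \eqref{i2} and \eqref{i4}--\eqref{i7} have at most two variables and are checked by substitution.

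To check \eqref{R}, fix $s$ and run through its weak inverses $y$. For each $\mathcal J$-class, store the first value $sys$ obtained from it and compare all later values with that one. This costs $O(n)$ for each $s$.

To check \eqref{i8}, write $s\sim s'$ if $st=s't$ for all $t$, and $s\approx s'$ if $zs\sim zs'$ for all $z$. Each of these equivalences is found by radix sorting $n$ strings of length $n$ over $n$ symbols. Then test $x^\omega y^\omega\approx y^\omega x^\omega$ for all pairs $x,y$.

Finally, in each regular $\mathcal J$-class $J$ choose an idempotent $e$, and let $H$ be its $\mathcal H$-class. Choose representatives $r_i\mathrel{\mathcal L}e$ of the $\mathcal R$-classes and $s_\lambda\mathrel{\mathcal R}e$ of the $\mathcal L$-classes of $J$. The products $s_\lambda r_i$, computed in $J^0$, form a sandwich matrix over $H$. Normalize it along a spanning forest, and check that each nonzero entry is central and has order dividing $m$. Then apply Proposition~\ref{groups} to $H$. This costs $O(|J|^2)$, and so $O(n^2)$ over all classes.

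The same conditions can also be checked in logarithmic space. Admissibility and Green's relations are first-order definable, and so is the condition on subgroups, by~\cite{OP}. Gains are handled by undirected reachability, as in~\cite{Fl}. Form the graph on pairs $(v,h)$, with $v$ a vertex of $\Gamma(J^0)$ and $h\in H$, that joins $(\lambda,h)$ to $(i,hs_\lambda r_i)$ whenever $s_\lambda r_i\in J$. Then $h$ is the gain of a closed walk at $v$ exactly when $(v,1)$ is connected to $(v,h)$, and Reingold's theorem~\cite{Re} applies. This proves the first assertion of the next theorem.

\begin{thm}\label{fast}
Let $B$ be central with $d(B)=m(B)$. Then \VM{B} is solvable in deterministic time $O(n^2)$ on semigroups of order $n$, and it belongs to \textsf{L}. If $P$ has a zero entry, then every algorithm for it, even a randomized one with error probability at most $1/3$, reads $\Omega(n^2)$ table entries in the worst case.
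\end{thm}

\begin{proof}
If $P$ has a zero entry, then $\var B$ contains the $n$-element semigroup with zero multiplication. Pick five distinct nonzero elements at random and name them $a,b,ab,ba,aba$. Redefine the four products $a\cdot b$, $b\cdot a$, $ab\cdot a$, $a\cdot ba$ as the names suggest. The result is a semigroup violating \eqref{i2}. Any given entry is changed with probability at most $4/((n-1)(n-2))$. The acceptance probabilities on the original and the changed table must differ by at least $1/3$, so at least $(n-1)(n-2)/12$ entries must be read.
\end{proof}

\begin{note}\label{Lhard}
For nontrivial $G$, the problem \VM{A_2\times G} is \textsf{L}-complete under $\mathsf{AC}^0$ reductions; the idea is that of~\cite{Fl}. Given an undirected graph with distinct vertices $s,t$, form a sandwich matrix over $G$ whose columns are the vertices. For each pair $(u,v)$ of vertices take a row with 1 in column $u$, and also in column $v$ if $v$ is adjacent to $u$. Add a row with 1 in column $s$ and some $g\ne1$ in column $t$. All other entries are zero. By Theorem~\ref{structure}, the resulting semigroup lies in the variety exactly when no path joins $s$ and $t$. The latter problem is \textsf{L}-hard~\cite{CM}.
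\end{note}

\section{\textsf{NP}-completeness of \VM{B} in the remaining case}

Suppose now that $d\ne m$. In a complete bipartite graph, closed walks of length~4 generate all circulations. So some component of $Y$ is not complete bipartite. Thus $B$ contains $A_2$, and condition (i) of Proposition~\ref{criterion} is void.

\begin{lemma}\label{inNP}
The problem \VM{B} belongs to \textsf{NP}.
\end{lemma}

\begin{proof}
By Section~3, all conditions of Propositions~\ref{reduction} and~\ref{criterion} can be checked in polynomial time, except possibly the inclusions $N(X)\subseteq\ker\gamma_K$ for the regular principal factors $K$. If $X$ has $\nu$ edges, then $N(X)$ has index at most $m^\nu$ in $\Cyc(X)$ by Lemma~\ref{squeeze}. Hence it is an intersection of at most $\nu\log_2m$ of the subgroups $\ker\gamma_f$. Guess the corresponding homomorphisms $f$, and verify by linear algebra over the integers that the intersection lies in $\ker\gamma_K$.
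\end{proof}

Choose a prime $p$ dividing $m/d$. For a walk $W$ in $Y$, let $\rho(W)$ be the $(m/p)$-th power of its gain. Every closed walk satisfies $\rho(W)^p=1$, and closed walks of length~4 satisfy $\rho(W)=1$. Some closed walks have $\rho(W)\ne1$; call them \emph{essential}. Fix the length $\ell=2k$ of one of them. All closed walks in $Y$ below start in $I$.

The hardness proof has two steps. First we encode a colouring problem in the existence of a homomorphism $X\to Y$ that makes a given closed walk essential. Related uses of non-contractible cycles occur in~\cite{CHJ} and~\cite{MO}. Then we put a sandwich matrix on $X$. This has to be done without knowing a colouring, and we achieve it by multiplying over all symmetries of the colours.

A relation is \emph{pp-definable} if it is defined from the basic relations and equality by conjunction and existential quantification. Over $Y$, each variable is to range over a prescribed part. A pp-definition over $Y$ is then the same as a finite bipartite graph with a distinguished tuple of vertices: the relation consists of the images of that tuple under homomorphisms to $Y$. A \emph{pp-power} of a digraph $D$ is a digraph on some $D^s$ whose arc relation, viewed as a $2s$-ary relation, is pp-definable in $D$. We write $D\to D'$ if there is a homomorphism from $D$ to $D'$. The following is a standard consequence of~\cite{BK,BOP}.

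\begin{lemma}\label{universal}
Let a finite digraph $D$ have no loops, but have two closed directed walks of coprime lengths through one vertex. Then for each finite digraph $T$ there is a pp-power $T'$ of $D$ with $T\to T'\to T$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails. By~\cite[Theorems~1.3 and~1.4]{BOP} and the cyclic term theorem~\cite{BK}, for every prime $r>|D|$ there is a homomorphism from the direct power $D^r$ to $D$ that is invariant under cyclic shifts of the arguments. For large $r$, the digraph $D$ has a closed directed walk of length $r$. Applying the homomorphism to its sequence of vertices and to the shifted sequence produces a loop.
\end{proof}

A \emph{move} on a closed walk $y_0,y_1,\dots,y_M=y_0$ in $Y$ replaces one $y_j$, $0<j<M$, by a common neighbour of $y_{j-1}$ and $y_{j+1}$, possibly $y_j$ itself. The walk is \emph{contractible} if moves can make $y_j=y_0$ for all even $j$. We need three observations.

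First, moves preserve $\rho$, so contractible walks are not essential. Second, for fixed $M$ contractibility is pp-definable: the number of moves needed is bounded, and since idle moves are allowed, one fixed sequence of positions serves for all walks. Third, a closed walk that reduces to a point by cancelling \emph{backtracks} $a,b,a$ is contractible. Indeed, the move from $a,b,a,a'$ to $a,a',a,a'$ shifts a backtrack one step to the right, so we can push it to the end and use induction on $M$.

For a closed walk $c$ of length $\ell$, define a digraph $D_c$. Its vertices are the walks of length $p\ell$ starting at the origin of $c$. There is an arc from $U$ to $U'$ if the closed walk
\[
V^p\,U\,E\,(c\,U')^{-1}
\]
is contractible for some closed walk $V$ of length $\ell$ at the origin of $c$ and some walk $E$ of length~2 from the end of $U$ to the end of $U'$. This relation between $c$, $U$ and $U'$ is pp-definable over $Y$.

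\begin{lemma}\label{digraph}
If $c$ is essential, then $D_c$ satisfies the hypotheses of Lemma~\ref{universal}.
\end{lemma}

\begin{proof}
If $U=U'$, then $E$ is a backtrack, and the value of $\rho$ on the displayed walk is $\rho(c)^{-1}\ne1$. So there are no loops.

For $0\le j<pk$, let $U_j$ consist of the first $2j$ steps of $c^p$, followed by backtracks. We claim that there is an arc from $U_j$ to $U_{j'}$ whenever
\[
j'+k\equiv j+\eta\pmod{pk},\qquad\eta\in\{0,1\}.
\]
Take for $E$ a backtrack if $\eta=0$, and the next two steps along $c$ if $\eta=1$. The difference $(j'+k)-(j+\eta)$ is 0 or $pk$. Take for $V$ a product of backtracks in the first case, and $c$ in the second. After cancelling backtracks, both $V^pU_jE$ and $cU_{j'}$ become the first $2(j'+k)$ steps of $c^{p+1}$. This proves the claim.

Starting at $U_0$, we return to $U_0$ after $p$ arcs with $\eta=0$. We also return after $pk+1$ arcs of which exactly $k$ have $\eta=1$.
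\end{proof}

\begin{prop}\label{hard}
The problem \VM{B} is \textsf{NP}-hard.
\end{prop}

\begin{proof}
We need a digraph $T$ such that deciding $\Theta\to T$ for finite digraphs $\Theta$ is \textsf{NP}-complete, and a group $\Sigma$ of automorphisms of $T$ that has order prime to $p$ and acts regularly on the arcs. If $p\notin\{2,5\}$, take the complete graph on $\mathbb F_5$ with the affine group of order~20; the problem is 5-colourability. If $p\in\{2,5\}$, take the tournament on $\mathbb F_7$ with arcs $(x,y)$ for $y-x\in\{1,2,4\}$, and the 21 maps $x\mapsto ax+b$ with $a\in\{1,2,4\}$. Here we use that the problem is \textsf{NP}-complete for each tournament with at least two directed cycles~\cite{BHM}.

Among the essential closed walks of length $\ell$, choose $c_0$ with $D_{c_0}$ maximal in the preorder~$\to$. By Lemmas~\ref{universal} and~\ref{digraph}, there is a pp-power $T_{c_0}$ of $D_{c_0}$ with homomorphisms $\tau\colon T\to T_{c_0}$ and $T_{c_0}\to T$. For any closed walk $c$ of length $\ell$, let $T_c$ be defined from $D_c$ by the same formula. By maximality,
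\begin{equation}\label{back}
\text{if $c$ is essential and $D_{c_0}\to D_c$, then $D_c\to D_{c_0}$ and hence $T_c\to T_{c_0}\to T$.}
\end{equation}
Consider the following relation between tuples $c,x,y$ of vertices of $Y$:
\[
\text{$c$ is a closed walk of length $\ell$,\quad $D_{c_0}\to D_c$,\quad and $(x,y)$ is an arc of $T_c$.}
\]
It is pp-definable; for the middle clause, quantify one vertex of $D_c$ for each vertex of the fixed digraph $D_{c_0}$. Let $\Delta$ be a bipartite graph defining it, with a distinguished closed walk $\mathbf c$ and distinguished tuples $\mathbf x,\mathbf y$. For each arc $\alpha=(u,v)$ of $T$, fix a homomorphism $g_\alpha\colon\Delta\to Y$ sending $\mathbf c,\mathbf x,\mathbf y$ to $c_0,\tau(u),\tau(v)$. Label each edge $\varepsilon$ of $\Delta$ by
\[
\beta(\varepsilon)=\prod_{\alpha\text{ an arc of }T}P(g_\alpha(\varepsilon))\in Z(G).
\]
All these data depend on $B$ alone.

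Let $\Theta$ be a nonempty digraph, without loss of generality with no isolated vertices. Take a cycle $C$ of length $\ell$ and a tuple $\mathbf x_a$ of new vertices for each vertex $a$ of $\Theta$. For each arc $(a,b)$, attach a copy of $\Delta$ by identifying $\mathbf c,\mathbf x,\mathbf y$ with $C,\mathbf x_a,\mathbf x_b$. Merge parallel edges, and discard isolated vertices, on which homomorphisms can be chosen freely. We obtain a bipartite graph $X$ with a closed walk $C$. If some edge has received different labels, output a fixed semigroup outside $\var B$. Otherwise output the Rees matrix semigroup $K$ over $Z(G)$ with graph $X$ and with the labels as entries. The construction takes polynomial time. We show that the output lies in $\var B$ if and only if $\Theta\to T$.

Let $h\colon\Theta\to T$ be a homomorphism. For $\sigma\in\Sigma$, define $f_\sigma\colon X\to Y$ to be $g_{(\sigma h(a),\sigma h(b))}$ on the copy of $\Delta$ belonging to the arc $(a,b)$. These definitions agree on identified vertices, since they all send $C$ to $c_0$ and $\mathbf x_a$ to $\tau\sigma h(a)$. As $\sigma$ runs through $\Sigma$, the pair $(\sigma h(a),\sigma h(b))$ runs once through the arcs of $T$. So every label given to an edge $\varepsilon$ of $X$ equals $\prod_\sigma P(f_\sigma(\varepsilon))$. Therefore the labels do not conflict, and $\gamma_K=\prod_\sigma\gamma_{f_\sigma}$. Proposition~\ref{criterion} gives $K\in\var B$.

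Conversely, suppose that the output lies in $\var B$, so that it is $K$. Let $z$ be $m/p$ times the circulation of $C$. Each $g_\alpha$ sends $\mathbf c$ to $c_0$, so $\gamma_K(z)=\rho(c_0)^{|\Sigma|}$. This is not 1, because $\rho(c_0)$ has order $p$. By Proposition~\ref{criterion}, $z\notin N(X)$. Thus some $f\colon X\to Y$ makes $c=f(C)$ essential. By the definition of $\Delta$, we have $D_{c_0}\to D_c$, and $a\mapsto f(\mathbf x_a)$ is a homomorphism $\Theta\to T_c$. Now \eqref{back} yields $\Theta\to T$.
\end{proof}

Combining Theorem~\ref{fast}, Remark~\ref{Lhard}, Lemma~\ref{inNP} and Proposition~\ref{hard}, we arrive at our main result.

\begin{thm}\label{main}
Let $B$ be a finite central completely $0$-simple semigroup.
\begin{enumerate}
\item[\textup{(a)}] If $d(B)=m(B)$, then membership of a finite semigroup $S$ in $\var B$ is decidable in time $O(|S|^2)$, and also in logarithmic space. The time bound is optimal whenever the sandwich matrix of $B$ has a zero entry.
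\item[\textup{(b)}] If $d(B)\ne m(B)$, then \VM{B} is \textsf{NP}-complete.
\end{enumerate}
In particular, for the $6$-element nonfinitely based semigroup $\AC$, and for $A_2\times G$ with any nontrivial finite group $G$, variety membership has time complexity $\Theta(|S|^2)$ and is \textsf{L}-complete.
\end{thm}

\end{document}
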